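# Proof of Synchronized Chaos between Atomic Clocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that two incoherently pumped atomic ensembles sharing a bad cavity can radiate chaotically and in step. We prove that their mean-field equations have such a regime. For every sufficiently weak pump, there is a positive-measure set of detunings at which the synchronization manifold contains a strange attractor. It has a negative conditional Lyapunov exponent and attracts a positive volume of initial conditions. The proof is analytic and traces the chaos to a homoclinic tangency. We also show that dephasing can strengthen the effect. Above an explicit dephasing rate every trajectory synchronizes, and on an open set of parameters the synchronized motion has a Lorenz attractor, with no periodic windows.

## I. Introduction

A simulation cannot distinguish a strange attractor from a long transient or from a stable orbit of very long period. Synchronized chaos [1] is harder still to establish, because one must also control the directions transverse to the attractor along trajectories that are not known explicitly. In this paper we do both for two atomic clocks, that is, two atomic ensembles with detuning $\delta$ that are repumped at a rate $W$ and decay through a common cavity mode.

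Patra, Altshuler, and Yuzbashyan mapped the phases of this system and discovered synchronized chaos at small $\delta$ and $W$ [2–4]. Equations of the same form, with independent relaxation times, describe coupled spin masers. There, Lorenz-like motion has been simulated [5] and observed [6]. The symmetric dynamics also coincide, after rescaling, with a disk dynamo model [7]. The evidence for chaos in these works is numerical or experimental. We know of no proof that the equations have a chaotic attractor, synchronized or not.

Our first result concerns exactly the equations of Ref. [2]. Rates are in units of the collective decay rate. The mismatch between the clocks means the pair $s_z^A-s_z^B$ and $|s_+^A|^2-|s_+^B|^2$, which vanishes on the synchronization manifold. An SRB measure is an invariant probability measure with a positive Lyapunov exponent and a density along unstable manifolds.

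**Theorem 1.** *Suppose there is no dephasing. There are $W_0,c>0$ such that, for every $0<W<W_0$, the following holds for a set of detunings of positive Lebesgue measure in $0<\delta<\sqrt2\,W$.*

*(a) The synchronization manifold contains a strange attractor with an ergodic SRB measure.*

*(b) Its conditional Lyapunov exponent is at most $-cW$. For all initial conditions in an open neighborhood of it in the six-dimensional phase space, the mismatch is $O(e^{-cWt})$.*

*(c) A set of initial conditions of positive six-dimensional volume converges, modulo axial rotations, to chaotic trajectories that are typical for this measure.*

Our second result includes the dephasing rate $1/T_2$, which Ref. [2] neglects. It makes the synchronization global and the chaos robust.

**Theorem 2.** *(a) If $1/T_2>1/2$, the mismatch decays exponentially for every initial state. If $1/T_2\ge 1/2+W/4$, it is $O(e^{-Wt})$.*

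*(b) The latter region contains an open set of parameters $(\delta,W,1/T_2)$ for which the synchronization manifold contains a Lorenz attractor. Together with its rotated copies, it attracts an open set of initial conditions in the full phase space.*

Theorem 1 uses no numerical input. Theorem 2(b) relies on the published computer-assisted theorem of Ref. [8].

## II. Nonchaotic Phases

In the bad cavity limit, the mean-field state of ensemble $\tau=A,B$ is a classical spin with $|\mathbf s^\tau|\le1$. It obeys [2,3]

$$\dot s_+^\tau=(i\omega_\tau-\gamma)s_+^\tau+\tfrac12 s_z^\tau l_+,\qquad \dot s_z^\tau=W(1-s_z^\tau)-\tfrac12\mathrm{Re}\,(s_+^\tau l_-).\tag{1}$$

Here $s_\pm=s_x\pm is_y$, $\mathbf l=\mathbf s^A+\mathbf s^B$, $\omega_A=-\omega_B=\delta/2$, and $\gamma=W/2+1/T_2$. Introduce complex $x,y$ and real $z,\Delta,L$ by

$$s_+^{A,B}=x\pm iy,\qquad s_z^{A,B}=z\pm\Delta,\qquad L=\mathrm{Im}\,(x^*y).$$

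The two components of the mismatch are $2\Delta$ and $-4L$. Equation (1) gives

$$\dot x=(z-\gamma)x-\tfrac\delta2y,\qquad \dot y=\tfrac\delta2x-\gamma y-i\Delta x,\qquad \dot z=W(1-z)-|x|^2,\tag{2}$$

$$\dot L=(z-2\gamma)L-|x|^2\Delta,\qquad \dot\Delta=L-W\Delta.\tag{3}$$

Equation (3) is the transverse system of Ref. [2], with dephasing added.

An axial rotation multiplies $x$ and $y$ by a common phase. On the synchronization manifold $L=\Delta=0$ we can make both real. This leaves a three-dimensional flow, in which the mirror points $(x,y,z)$ and $(-x,-y,z)$ are to be identified. Its divergence, $z-2\gamma-W$, equals the trace of Eq. (3).

We now set $1/T_2=0$ and define

$$\rho^2=W(1-W/2),\qquad \varepsilon=W/\rho,\qquad D=\delta^2/2W^2.$$

Substitute $x=\rho X$, $y=2\rho Wv/\delta$, $z=W/2+\rho Z$, and let a prime denote the derivative with respect to $\tilde t=\rho t$. The synchronized flow becomes, exactly,

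$$X'=XZ-\varepsilon v,\qquad Z'=1-X^2-\varepsilon Z,\qquad v'=\tfrac\varepsilon2(DX-v).\tag{4}$$

Weak pumping means small $\varepsilon$. At $\varepsilon=0$ we have the Toda oscillator familiar from laser physics [9], which emits a periodic train of pulses. Its energy is $H=\tfrac12(X^2+Z^2-1)-\ln|X|$. We also use the variable

$$w=Xe^{(1-X^2-Z^2)/2}=e^{-H}\,\mathrm{sgn}\,X,$$

which is smooth across $X=0$ and obeys

$$w'=\varepsilon Z^2w-\varepsilon v(1-X^2)e^{(1-X^2-Z^2)/2}.\tag{5}$$

Define four functions of $H$ by integrating over one Toda period with $X>0$:

$$T=\oint d\tilde t,\quad \Theta=\oint X\,d\tilde t,\quad J=\oint Z^2d\tilde t,\quad K=\oint(X^{-1}-X)\,d\tilde t.$$

To first order in $\varepsilon$, one pulse changes $(w,v)$ by $\varepsilon(f,g)$, where

$$f=wJ-v|w|K,\qquad g=\tfrac12\left(D\Theta\,\mathrm{sgn}\,w-Tv\right).\tag{6}$$

We call the flow of $(f,g)$ the averaged flow. Appendix A proves three facts.

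**(1)** The pulse area satisfies $\pi<\Theta<2\pi$.

**(2)** For $0<D<1$ the averaged flow has exactly one fixed point with $0<w<1$. It is a saddle, at $H=H_*(D)$. Its eigenvalues satisfy $\nu_u+\nu_s=-R(H_*)$, where

$$R=\tfrac32T-J-J\Theta/K.$$

There is $D_1\in(0,1)$ such that $R(H_*)$ vanishes at $D_1$ and is positive for $D_1<D<1$.

**(3)** An unstable separatrix of this saddle reaches $w=0$ at $v=\chi_\infty$. A stable separatrix of the mirror saddle comes from $w=0$ at $v=\psi_\infty$. On some interval $[D_-,D_+]\subset(D_1,1)$ both numbers are positive and continuous, and $\chi_\infty-\psi_\infty$ is positive at $D_-$ and negative at $D_+$.

Let $P$ be the Poincaré map of Eq. (4) on the section $\Sigma=\{Z=0,\ |X|<1\}$. We use coordinates $(\xi,v)$ on $\Sigma$, where $\xi$ is the value of $w$. On compact subsets of $0<|\xi|<1$, the map $P$ is analytic and equals $\mathrm{id}+\varepsilon(f,g)+O(\varepsilon^2)$, with all derivatives. By the averaging theorem [10], for small $\varepsilon$ and $D\in[D_1,D_+]$ it has a saddle fixed point with multipliers

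$$\lambda_{u,s}=\exp[\varepsilon\nu_{u,s}+O(\varepsilon^2)].$$

This is an unstable limit cycle $\Gamma$ of the clocks.

Fact (2) has two consequences. First, $\lambda_u\lambda_s<1$ on $[D_-,D_+]$. Second, $\nu_u/\nu_s$ equals $-1$ at $D_1$ but not at $D_-$. So, for small $\varepsilon$, the analytic function $\ln\lambda_u/\ln\lambda_s$ is nonconstant on every interval of $D$.

## III. Synchronization of Chaos

We first show that $\Gamma$ is stable against desynchronization. We then obtain chaotic attractors that spend most of their time near $\Gamma$ and inherit this stability.

Along $\Gamma$ put $L=\rho X\Lambda$. At $\varepsilon=0$, Eq. (3) becomes

$$\Lambda'=-X\Delta,\qquad \Delta'=X\Lambda.$$

Each pulse therefore rotates the mismatch by the angle $\Theta$. Since $\pi<\Theta<2\pi$, the transverse multipliers $e^{\pm i\Theta}$ are not real, and they remain a complex conjugate pair for small $\varepsilon$. Their product is $\lambda_u\lambda_s$, because the trace of Eq. (3) equals the divergence of the synchronized flow. Each thus has modulus $\mu=\sqrt{\lambda_u\lambda_s}<1$. The conditional Lyapunov exponent of $\Gamma$ is

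$$\lambda_c(\Gamma)=-\frac{W R(H_*)}{2T(H_*)}\,[1+O(\varepsilon)].\tag{7}$$

Fact (3) suggests that the invariant manifolds of $\Gamma$ pass through each other as $D$ varies. Averaging cannot establish this, because the period $T$ diverges at $w=0$. Appendix B treats this singular passage and proves the following statement.

**Crossing lemma.** *For every small $\varepsilon>0$ there is an interval $[D',D'']\subset[D_-,D_+]$ with the following property. The unstable manifold of the saddle and the stable manifold of its mirror image contain graphs $v_u(\xi)$ and $v_s(\xi)$ over a common interval $[\xi_L,\xi_R]$, all continuous in $D$. The difference $v_u-v_s$ is negative at both endpoints for every $D\in[D',D'']$. It is positive somewhere at $D'$ and negative everywhere at $D''$.*

Since mirror points are identified, these are the stable and unstable manifolds of one saddle. We apply three published theorems. Each involves only a neighborhood of the orbits concerned, so each applies to Poincaré maps.

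**(T)** Takens [11]. Consider a real-analytic family of surface diffeomorphisms with a saddle for which $0<\lambda_s<1<\lambda_u$ and $\ln\lambda_u/\ln\lambda_s$ is nonconstant. Suppose that arcs of its stable and unstable manifolds pass from being disjoint to crossing twice, with no intersection escaping through their ends (an "inevitable tangency"). Then at some parameter there is a quadratic homoclinic tangency that unfolds generically.

**(MV)** Mora and Viana, Benedicks and Young, Wang and Young [12]. Suppose that such a tangency belongs to a saddle with $\lambda_u\lambda_s<1$ and with no resonances up to a certain finite order. Then for every large $n$ there is a positive-measure set of nearby parameters at which a box is mapped into its interior by $P^{n+N}$. Here $N$ is fixed, and $n$ of the iterates lie in a prescribed neighborhood of the saddle. The box contains a strange attractor with an ergodic SRB measure, which has one positive and one negative exponent.

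**(PS)** Pugh and Shub [13]. For an ergodic SRB measure of a $C^2$ diffeomorphism with no zero exponents, the stable manifolds of typical points fill a set of positive volume.

Caby recently applied (MV) to the Rössler flow, locating the tangency by computer [14]. Here the crossing lemma and (T) supply it.

We can assume that the tangency is nonresonant. Resonances of bounded order occur at isolated values of $D$, because $\ln\lambda_u/\ln\lambda_s$ is analytic and nonconstant, while every generic tangency is a limit of others [15]. Thus (MV) applies. Since $D<1$ means $\delta<\sqrt2\,W$, this proves Theorem 1(a).

To prove (b), choose a norm in which the transverse monodromy of $\Gamma$ is $\mu$ times a rotation. In a small neighborhood of the saddle, one return multiplies the norm of $(L,\Delta)$ by at most $\mu^{3/4}$. The remaining $N$ returns contribute a factor $C$ independent of $n$. One passage from the box to itself therefore multiplies the mismatch by at most

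$$C\mu^{3n/4}<\mu^{(n+N)/2}\qquad(n\text{ large}).\tag{8}$$

Trajectories from the box avoid the invariant axis $x=y=0$. Near them, rotations act freely and $(L,\Delta)$ are regular transverse coordinates. Equation (3) is exact, and its coefficients depend continuously on the state. Hence the strict inequality (8) persists for true solutions with a small mismatch.

It follows that the product of the box with a small disk in $(L,\Delta)$ is a trapping region for the full return map modulo rotations, and that the mismatch contracts there. For large $n$ the duration of a passage approaches $n+N$ periods of $\Gamma$. Equations (7) and (8) then give (b), with $c$ independent of $W$.

Finally, regard the SRB measure as an invariant measure of the full return map. Its two additional exponents are negative, so its unstable manifolds are unchanged. It is still an SRB measure and has no zero exponents. Applying (PS) and restoring the overall phase proves (c).

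We now include dephasing. Let $b=2\gamma-1$, $u=1-z\ge0$, and $M=L+u\Delta$. Substituting $|x|^2=\dot u+Wu$ into Eq. (3) eliminates the radiated intensity:

$$\dot M=-bM+(b-2W)u\Delta,\qquad \dot\Delta=M-(W+u)\Delta.\tag{9}$$

The condition $1/T_2>1/2$ is the same as $b>W$. It allows us to choose $\alpha_0>0$ with $|b-2W|\le\alpha_0<b$. For $V=|M|+\alpha_0|\Delta|$, the terms containing $u$ then have a nonpositive sum, and the right derivative of $V$ obeys

$$\dot V\le-(b-\alpha_0)|M|-\alpha_0W|\Delta|.\tag{10}$$

Thus $V$ decays exponentially. So does $L=M-u\Delta$, since $u\le2$. If $1/T_2\ge1/2+W/4$, then $b\ge3W/2$, and the choice $\alpha_0=b-W$ gives $V(t)\le V(0)e^{-Wt}$. This proves Theorem 2(a).

For (b), parametrize an open set of rates by $(\alpha,\lambda,\eta)$, with $\eta>0$ small:

$$W=\alpha\eta,\qquad 2\gamma=1+\lambda\eta,\qquad \delta^2=1-(4+\lambda^2)\eta^2.\tag{11}$$

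On the synchronization manifold, $q=\gamma x-\delta y/2$ satisfies $\dot x=q-(b+u)x$ and $\dot q=(\eta^2-\gamma u)x$. Set

$$x=\eta^{3/2}\gamma^{-1/2}\xi_1,\qquad q=\eta^{5/2}\gamma^{-1/2}(\xi_2+\lambda\xi_1),\qquad u=\eta^2\xi_3/\gamma.$$

With $\eta t$ as the time, we obtain exactly

$$\dot\xi_1=\xi_2-\tfrac\eta\gamma\xi_1\xi_3,\qquad \dot\xi_2=(1-\xi_3)\xi_1-\lambda\xi_2+\tfrac{\lambda\eta}\gamma\xi_1\xi_3,\qquad \dot\xi_3=-\alpha\xi_3+\xi_1^2.\tag{12}$$

At $\eta=0$ this is the Shimizu–Morioka system, the known normal form for a symmetric fixed point with three zero eigenvalues [16].

Capiński, Turaev, and Zgliczyński [8] proved that this system has a Lorenz attractor for an open set of parameters accumulating at $(\alpha,\lambda)\approx(0.606,1.045)$. Such an attractor has a trapping region, contains no stable periodic orbits, and has a positive Lyapunov exponent along every trajectory. It persists under small smooth perturbations, and hence in Eq. (12) for small $\eta$. Moreover, $b/W=\lambda/\alpha\approx1.72>3/2$, so the faster decay of part (a) applies.

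It remains to check attraction in six dimensions. The real $2\times2$ matrix with rows $(\mathrm{Re}\,x,\mathrm{Im}\,x)$ and $(\mathrm{Re}\,y,\mathrm{Im}\,y)$ has determinant $L$. An axial rotation therefore brings $(x,y)$ within $|L|^{1/2}$ of a real pair. Over any fixed time interval, a solution then follows a synchronized one with error $O(|L|^{1/2}+|\Delta|)$.

If the initial mismatch is small, Eq. (10) keeps this error uniformly small and sends it to zero. A solution starting near the attractor thus remains near the trapping region and converges to the rotated copies of the attractor. This proves Theorem 2(b).

## IV. Conclusion

We have proved that synchronized chaos occurs in the mean-field dynamics of two atomic clocks, at every sufficiently weak pump. The chaos comes from a homoclinic tangency of a limit cycle. The synchronization comes from the rotation of the mismatch during each pulse, which shares the phase-space contraction equally between the two transverse directions. With dephasing there is a second regime, Eq. (11), in which every initial state synchronizes and the chaos survives all small changes of the three rates.

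Theorem 1 does not give a numerical value of $W_0$. Its attractors are thin, and they lie at $\delta<\sqrt2\,W$, where monochromatic superradiance is also stable [3]. It does not certify the large attractor simulated at $(\delta,W)=(0.080,0.055)$ in Ref. [2]. That problem remains open, as does the effect of quantum fluctuations.

## Appendix A: Averaged Dynamics in the $\mathbb Z_2$-symmetric Submanifold

In this appendix $X>0$, and a prime on a function of $H$ or $h$ denotes its derivative.

### 1. Toda integrals

The variables $S=\ln X$ and $Z$ are canonical. The integral $J=\oint Z\,dS$ is the area enclosed by the orbit. Likewise, $K=\oint e^{-S}dZ$ is the integral of $e^{-S}$ over that area. Hence

$$J'=T,\qquad K'=K+\Theta,\qquad K=\int_0^He^h\,\Theta(H-h)\,dh.\tag{A1}$$

Let $X_\pm$ be the turning points. We have $\Theta=2\int_{X_-}^{X_+}dX/|Z|$, with $Z^2=2H+1-X^2+2\ln X$. The second derivative of $Z^2$ in $X$ is below $-2$. Therefore $Z^2>(X-X_-)(X_+-X)$, which gives $\Theta<2\pi$.

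With $Y=X^2$ we have instead $\Theta=\int dY/\sqrt{YZ^2}$. The second derivative of $YZ^2$ in $Y$ is $-2+1/Y>-2$. Therefore $YZ^2<(Y-Y_-)(Y_+-Y)$, which gives $\Theta>\pi$. This is fact (1).

The Laplace transforms of $T$ and $\Theta$ are the integrals of $e^{-\beta H}$ and $Xe^{-\beta H}$ over the $(S,Z)$ plane. These are gamma integrals. Using the duplication formula, we find

$$\hat T=\frac{\sqrt2\pi}\beta e^{\mathcal B(\beta/2)},\qquad \hat\Theta=\frac{\sqrt2\pi}\beta e^{\mathcal B(\beta)-\mathcal B(\beta/2)}.$$

Here $\mathcal B$ is Binet's remainder in Stirling's formula. It satisfies

$$\frac{d\mathcal B}{d\beta}=-\int_0^\infty a(h/2)e^{-\beta h}dh,\qquad a(h)=\tfrac12(\coth h-1/h).$$

In particular, $T(0)=\Theta(0)=\sqrt2\pi$. Taking logarithmic derivatives of $\beta\hat T$ and $\beta\hat\Theta$ and inverting the transforms gives

$$HT'=\int_0^Ha'(h)\,T(H-h)\,dh,\qquad H\Theta'=-\int_0^H\left[a'(h)-\tfrac12a'(h/2)\right]\Theta(H-h)\,dh.\tag{A2}$$

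The function $a$ is half the Langevin function. It increases from $0$ to $1/2$, while $a'$ decreases from $1/6$ to $0$. So $T$ increases, and the bracket in Eq. (A2) has modulus at most $1/12$. Since $\sup\Theta\le2\inf\Theta$, we obtain

$$0<T'/T\le\tfrac16,\qquad |\Theta'|/\Theta\le\tfrac16.\tag{A3}$$

Equation (A2) also gives $a(H/2)T(H/2)\le HT'\le T/2$. Consequently,

$$T=O(\sqrt{1+H}),\qquad T\to\infty\ \text{ and }\ HT'\to\infty\ \text{ as }H\to\infty.\tag{A4}$$

### 2. The saddle

In the variables $H$ and $\chi=v-J/K$, the averaged flow is

$$\dot H=K\chi,\qquad \dot\chi=F-R\chi,\qquad F=\tfrac12\Theta\,[D-\mathcal D(H)],\qquad \mathcal D=\frac{JT}{K\Theta}.\tag{A5}$$

Put $r=\Theta/K$ and $\phi(c)=\frac c2\coth\frac{cH}2$, which increases with $c$. Inserting Eq. (A3) into the integrals for $J$ and $K$ gives

$$T/J\le\phi(\tfrac16)+\tfrac1{12},\qquad \phi(\tfrac76)-\tfrac7{12}\le r\le\phi(\tfrac56)-\tfrac5{12}.$$

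Therefore

$$(\ln\mathcal D)'=\frac TJ+\frac{T'}T-1-r-\frac{\Theta'}\Theta\le\phi(\tfrac16)-\phi(\tfrac76)<0.$$

Since $\mathcal D(0)=1$ and $\mathcal D(\infty)=0$, each $D\in(0,1)$ has a unique fixed point $H_*$. Its determinant is $-KF'<0$ and its trace is $-R$.

Write $R=T(\frac32-Q)$, with $Q=(1+r)J/T$. For $H\le3/4$, the bounds $J\le HT$ and $\phi(c)\le1/H+c^2H/12$ give

$$Q\le1+\tfrac7{12}H+\tfrac{25}{432}H^2<\tfrac32.$$

For $H\ge3/4$ we have $r\le\frac56/(e^{5/8}-1)<1$. At any point where $Q=3/2$, it follows that

$$(\ln Q)'=\tfrac23(1+r)-\frac{T'}T+\frac r{1+r}\frac{\Theta'}\Theta-r\ge\tfrac5{12}-\tfrac r3>0.$$

Also, $Q\ge6(1-e^{-H/6})$ eventually exceeds $3/2$. So $R$ changes sign exactly once, from positive to negative, at some $H_1$. Setting $D_1=\mathcal D(H_1)$ proves fact (2).

### 3. Separatrices

For $H>H_*$ we have $F>0$. The unstable separatrix therefore stays in $\chi>0$, and the stable one stays in $\chi<0$. Write them as graphs $\chi(H)$ and $-\psi(H)$. They start from zero at $H_*$ and satisfy

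$$(\chi^2)'=2(F-R\chi)/K,\qquad (\psi^2)'=2(F+R\psi)/K.\tag{A6}$$

The coefficients $F/K$ and $R/K$ decay exponentially, uniformly in $D$. Hence the limits $\chi_\infty$ and $\psi_\infty$ are finite and continuous in $D$. Because $J/K\to0$, they are the intercepts defined in fact (3).

We have $\chi_\infty>0$, since $\chi$ increases once $R<0$. We also have $\chi_\infty\le\sqrt2$. Indeed, $v=D\Theta/T<\sqrt2$ at the saddle, and $g<0$ whenever $v\ge\sqrt2$.

Subtracting the two equations (A6) gives

$$\chi_\infty^2-\psi_\infty^2=-2\int_{H_*}^\infty\frac{R\,(\chi+\psi)}K\,dH.$$

At $D=D_1$ the right side is positive, because $R<0$ throughout the range of integration.

As $D\to1$, we have $H_*\to0$. Equation (A6) implies $\psi_\infty\ge\int_{H_*}^\infty(R/K)\,dH$. This diverges, because $R/K\sim1/(2H)$ at small $H$.

Thus $\chi_\infty-\psi_\infty$ changes sign in $(D_1,1)$. Choose $[D_-,D_+]$ so that it goes from a small positive value to a small negative value and stays small in between. Then $\psi_\infty>0$ there, which proves fact (3).

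## Appendix B: Homoclinic Tangency in the $\mathbb Z_2$-symmetric Submanifold

Reducing a pulsing flow to a map is a standard idea [17]. Here we need error bounds that remain valid close to $w=0$.

Throughout, $D$ and $v$ are bounded and $|w|$ stays away from $1$. The constants $c,C,k$ are positive and independent of $\varepsilon$, and may change between estimates. In the first two subsections $\varepsilon$ may have either sign. Reversing $(\tilde t,Z,\varepsilon)$ leaves Eq. (4) unchanged, so $P^{-1}$ is $P$ with $\varepsilon$ replaced by $-\varepsilon$.

### 1. A single pulse

Label the peak of a pulse, where $Z=0$ and $|X|>1$, by $(w,v)$. Let $\mathcal F_\pm$ carry the peak forward or backward to $\Sigma$, and put $\ell=1+\ln(1/|w|)$. We claim that, for $|w|\ge\varepsilon^2$,

$$\mathcal F_\pm=(w,v)\pm\tfrac\varepsilon2(f,g)+e_\pm,\qquad |e_\pm|+|\partial_ve_\pm|+|w\,\partial_we_\pm|=O(\varepsilon^2\ell^k).\tag{B1}$$

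By symmetry it suffices to treat $\mathcal F_+$ with $w>0$. Write $X=e^S+B$, with $B=0$ at the peak, so that

$$S'=Z,\qquad Z'=1-(e^S+B)^2-\varepsilon Z,\qquad B'=ZB-\varepsilon v.$$

At $\varepsilon=0$ the solution is a Toda orbit $(X_0,Z_0)$. On the half period $[0,T/2]$ we have $Z_0\le0$, and $X_0$ decreases. The quantities $T$, $X_0$, and $|Z_0|$ are all $O(\ell^{1/2})$. The linearization about this solution is

$$\delta S'=\delta Z,\qquad \delta Z'=-2X_0^2\,\delta S-2X_0\,\delta B,\qquad \delta B'=Z_0\,\delta B,\qquad \delta v'=0.$$

Here $|\delta B|$ cannot grow. When $\delta B=0$, neither can $\delta Z^2+2X_0^2\delta S^2$. The forward propagator between any two times of the half period is therefore $O(\ell^k)$.

The omitted terms are proportional to $\varepsilon$ or at least quadratic in the deviation, with coefficients $O(\ell^k)$. Picard iteration thus converges for complex $\varepsilon$ and complex changes of the initial $H$ and $v$ in a polydisk of radius $c\ell^{-k}$. It keeps the deviation small there.

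At the end of the half period, $Z_0'=1-X_0^2$ is bounded below by a positive constant. So the arrival time at $\Sigma$ is holomorphic as well, and $\mathcal F_+$ is holomorphic and bounded on the polydisk.

At $\varepsilon=0$ this map is the identity in the coordinates $(w,v)$. Its linear term in $\varepsilon$ follows by integrating Eq. (5) and the equation for $v$ over half a period. Cauchy's estimates bound the remainder and its derivatives with respect to $v$ and $H$. Since $\partial_H=-w\partial_w$, this proves Eq. (B1).

### 2. The Poincaré map

By Eq. (A1), $|w|K=I_0+O(|w|)$, where $I_0=\int_0^\infty e^{-h}\Theta(h)\,dh$. Appendix A also shows that $\partial_wf$, $\partial_vf$, $w\partial_wg$, and $\partial_vg$ are $O(\ell^k)$.

Give each point of $\Sigma$ the label $p=\xi-\varepsilon I_0v/2$, and now let $\ell=1+\ln(1/|p|)$. We claim that, for $|p|\ge|\varepsilon|^{3/2}$, the image $(\bar\xi,\bar v)$ under $P=\mathcal F_+\circ\mathcal F_-^{-1}$ exists and obeys

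$$\bar\xi=\xi+\varepsilon f(p,v)+O(\varepsilon^2\ell^k),\qquad \bar v=v+\varepsilon g(p,v)+O(|\varepsilon|^{3/2}\ell^k).\tag{B2}$$

Moreover, in the tangent coordinates $(\delta\xi,\,|p|^{1/2}\delta v)$,

$$\text{Jacobian of }P=\mathbb 1+O(|\varepsilon|\ell^k|p|^{-1/2}).\tag{B3}$$

To see this, use Eq. (B1) to write $\mathcal F_-(w,v_1)=(\xi,v)$ as the fixed-point problem

$$v_1=v+O(\varepsilon\ell^k),\qquad w=p+O\!\left(|\varepsilon|\ell^k(|w|+|\varepsilon|)+|\varepsilon||v_1-v|\right).$$

The right side maps the box $|w-p|\le|\varepsilon|^{1/4}|p|$, $|v_1-v|\le|\varepsilon|^{7/8}$ into itself, so a solution exists. It is unique, because a trajectory has only one next peak. It satisfies $w-p=O(|\varepsilon|\ell^k(|p|+|\varepsilon|))$. Replacing $(w,v_1)$ by $(p,v)$ in $\mathcal F_+-\mathcal F_-$ gives Eq. (B2).

The Jacobians of $\mathcal F_\pm$ differ from the identity by entries bounded by

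$$C|\varepsilon|\ell^k\begin{pmatrix}1+|\varepsilon/p|&1\\ 1/|p|&1\end{pmatrix}.$$

After we rescale $\delta v$, every entry is $O(|\varepsilon|\ell^k|p|^{-1/2})$, which is small. This gives Eq. (B3).

### 3. Invariant manifolds

Let $\varepsilon>0$ and $D\in[D_-,D_+]$, and fix a small $p_0>0$. Down to labels of order $p_0$, the unstable manifold converges in $C^1$ to the averaged separatrix, uniformly in $D$ [10]. Near $p_0$, therefore, $v$ is close to $\chi_\infty$, and the slope $s=dv/d\xi$ is $O(\ell^k)$.

Follow an orbit on this manifold from there, with labels $p_n\ge\varepsilon^{3/2}$. Assume provisionally that $v_n$ is within a factor of two of $\chi_\infty$ and that $|s_n|\le p_n^{-1/2}$. Then $f\le-c$. Equations (B2) and (B3) show that $\bar\xi$ increases with $\xi$ along the curve, and that

$$c\varepsilon\le p_n-p_{n+1}\le C\varepsilon,\qquad |v_{n+1}-v_n|\le C\varepsilon\ell_n^k,\qquad |s_{n+1}-s_n|\le C\varepsilon\ell_n^k/p_n.$$

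Comparing the sums with integrals gives

$$|v_{n+1}-v_0|\le C\int_0^{p_0}\ell^k\,dp+o(1),\qquad |s_{n+1}|\le C\ell_n^{k+1}(1+\varepsilon/p_n).\tag{B4}$$

If $p_{n+1}\ge\varepsilon^{3/2}$, then $p_n\ge c\varepsilon$. For small $p_0$, Eq. (B4) then restores both assumptions at step $n+1$, and the induction closes.

The unstable manifold thus contains a graph $v_u(\xi)$ extending to

$$\xi_L=-\tfrac12\varepsilon I_0\chi_\infty[1+o(1)],$$

the image of the point with label $\varepsilon^{3/2}$. Since $p_0$ can be arbitrarily small, $v_u\to\chi_\infty$ uniformly for $\xi=O(\varepsilon)$. Points with $\xi\ge0$ have preimages with label at least $c\varepsilon$. Their slope is therefore $O(|\ln\varepsilon|^k)$.

Now compare the points with labels $\varepsilon^{3/2}$ and $\varepsilon^{5/4}$. Both have $\xi>0$, so their values of $v$ differ by $o(\varepsilon)$. Their images lie at $\xi_L$ and at $\xi_L'=\xi_L+O(\varepsilon^{5/4})$. By Eqs. (6) and (B2), and because $\Theta$ is bounded,

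$$\frac{v_u(\xi_L')-v_u(\xi_L)}\varepsilon=\frac v2\left[T\!\left(\tfrac32|\ln\varepsilon|\right)-T\!\left(\tfrac54|\ln\varepsilon|\right)\right]+O(1)\longrightarrow+\infty.\tag{B5}$$

The divergence follows from $HT'\to\infty$. Physically, a longer wait between pulses lets $v$ decay further, which bends the manifold down.

Apply the same argument to $P^{-1}$, that is, with $\varepsilon$ reversed, starting from the stable separatrix of the mirror saddle. It gives a graph $v_s(\xi)$ extending to $\xi_R=\frac12\varepsilon I_0\psi_\infty[1+o(1)]$. This graph tends to $\psi_\infty$ for $\xi=O(\varepsilon)$, and its slope is $O(|\ln\varepsilon|^k)$ for $\xi\le0$. It bends up at its end: for a point $\xi_R'=\xi_R-O(\varepsilon^{5/4})$,

$$[v_s(\xi_R)-v_s(\xi_R')]/\varepsilon\longrightarrow+\infty.\tag{B6}$$

Both graphs are finite iterates of local invariant manifolds, so they and their endpoints depend continuously on $D$. Let $m(D)$ be the maximum of $v_u-v_s$ on $[\xi_L,\xi_R]$. It is continuous and converges uniformly to $\chi_\infty-\psi_\infty$.

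The function $v_s$ varies by $o(\varepsilon)$ on $[\xi_L,\xi_L']$, and $v_u$ varies by $o(\varepsilon)$ on $[\xi_R',\xi_R]$. For small $\varepsilon$, Eqs. (B5) and (B6) therefore imply

$$v_u-v_s\le m(D)-2\varepsilon\qquad\text{at }\xi_L\text{ and at }\xi_R.$$

By fact (3) and continuity, there is an interval $[D',D'']$ with $m(D')=\varepsilon$, $m(D'')=-\varepsilon$, and $|m|\le\varepsilon$ throughout. On this interval, $v_u-v_s\le-\varepsilon$ at both endpoints. This proves the crossing lemma.
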